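\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\lesseq}{\preccurlyeq}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title[Dehn twists and local coarse boundedness]{Dehn twists and local coarse boundedness of big mapping class groups}
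\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mann and Rafi's classification of the infinite type surfaces whose mapping class groups are locally coarsely bounded. The only obstruction we need is the growth of powers of a Dehn twist. It shows that, unless the surface is self-similar, every end has a neighborhood that can be moved off each compact set. The conditions of the classification follow directly from this property.
\end{abstract}

\maketitle

\section{Introduction}

The mapping class group $\mcg(\Sigma)$ of a surface of infinite type is Polish but not locally compact. Rosendal \cite{Ro} showed that such groups can still be studied at large scale, with the following sets in the role of compact sets.

\begin{definition}
A subset of a Polish group is \emph{coarsely bounded} (CB) if it is bounded in each compatible left-invariant metric. The group is \emph{locally CB} if some neighborhood of the identity is CB.
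\end{definition}

Mann and Rafi \cite[Theorem 1.4]{MR} determined exactly when $\mcg(\Sigma)$ is locally CB. This note gives a simpler proof of their theorem, for all surfaces and with no hypothesis on the ends. The two further classifications in \cite{MR}, which build on this one under a tameness or countability assumption, are not treated here.

\subsection{Main results}
Throughout, $\Sigma$ is a connected, oriented surface of infinite type without boundary, and homeomorphisms between surfaces preserve orientation.

\subsection*{End spaces}
Let $E$ be the space of ends of $\Sigma$, and $E^G$ the closed subset of ends accumulated by genus. A \emph{copy} of a clopen set $A\subset E$ is a clopen set $B\subset E$ with $(B,B\cap E^G)$ homeomorphic to $(A,A\cap E^G)$. The set $A$ is \emph{self-similar} if, in each finite clopen partition of $A$, some piece contains a copy of $A$. Write $x\lesseq y$ if each neighborhood of $y$ in $E$ contains a copy of some clopen neighborhood of $x$. This is a preorder, and $\calM(A)$ denotes the set of its maximal elements in $A$.

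\subsection*{Regions}
A \emph{region} is a closed, connected subsurface $R\subset\Sigma$ whose boundary is one circle. It may be compact. Its ends form a clopen set $E(R)\subset E$, and $R$ is a \emph{neighborhood} in $\Sigma$ of each of them. A \emph{core} is a compact, connected subsurface $K$ such that the closures of the components of $\Sigma-K$ are noncompact regions. We call these the \emph{regions of $K$}, and write $\Sigma_A$ for the one with end set $A$. For $S\subset\Sigma$, let $\calV_S$ be the group of mapping classes having a representative that is the identity on $S$.

\begin{theorem}[\textbf{Mann--Rafi}]\label{thm:main}
The group $\mcg(\Sigma)$ is locally CB if and only if one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item The genus of $\Sigma$ is zero or infinite, and $E$ is self-similar.
\item There is a core $K$ whose regions have zero or infinite genus and are either of infinite type or once-punctured disks, and whose end sets can be divided into two families $\calA$ and $\calP$ so that:
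\begin{enumerate}[label=(\arabic*)]
\item every $A\in\calA$ is self-similar, and $\calM(E)=\bigsqcup_{A\in\calA}\calM(A)$;
\item every $P\in\calP$ has a copy inside some $A\in\calA$;
\item if $A\in\calA$ and $V\subset\Sigma$ is a neighborhood of an end in $\calM(A)$, then $f(V)\supset\Sigma_A$ for some homeomorphism $f$ of $\Sigma$.
\end{enumerate}
\end{enumerate}
In case (I) the whole group is CB. In case (II), $\calV_K$ is a CB neighborhood of the identity.
\end{theorem}

\begin{remark}\label{rem:conventions}
Case (I) is the case $K=\emptyset$ of \cite{MR}, where (3) is not imposed; see the comment after \cite[Theorem 5.7]{MR}, and \cite[Remark 1]{JM}. Also, \cite{MR} allows $K$ to have punctures, while we keep $K$ compact and count once-punctured disks as regions. Adjoining these disks to $K$ does not change $\calV_K$ and leaves only regions of infinite type. Our proof that (II) suffices does not need (1)--(3) to be imposed on these disks. The further normalization of $K$ stated in \cite[Theorem 5.7]{MR} is proved in Section \ref{sec:normalize}.
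\end{remark}

\subsection*{Key tool: escaping curves and regions}

\begin{definition}
A set $X\subset\Sigma$ \emph{escapes} if for each compact $C\subset\Sigma$ there is a homeomorphism $f$ of $\Sigma$ with $f(X)\cap C=\emptyset$.
\end{definition}

\begin{theorem}\label{thm:twist}
If the Dehn twist about an essential simple closed curve $\gamma$ generates a CB subgroup of $\mcg(\Sigma)$, then $\gamma$ escapes.
\end{theorem}

When a separating curve escapes, so does one of its two sides. Applying this to the boundaries of small neighborhoods of an end leads to the following criterion.

\begin{theorem}\label{thm:escape}
The group $\mcg(\Sigma)$ is locally CB if and only if either (I) holds or every end has an escaping neighborhood.
\end{theorem}

Conditions (1)--(3) then come from one observation: an escaping neighborhood of a maximal end can be moved into every other neighborhood of that end.

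The proof in \cite{MR} goes in the opposite order. It first analyzes the maximal ends, using disconnected nondisplaceable subsurfaces, curve graphs and pseudo-Anosov maps. It shows that there are finitely many maximal types, treats finite and Cantor types separately, and develops stable neighborhoods by a back-and-forth argument. None of these steps is needed here. We use only the classification of surfaces, Rosendal's criterion, and elementary facts about curves and geodesics.

\subsection*{Related work}
Several ideas below come from \cite{MR}: detecting unboundedness by subsurface projection, proving boundedness by conjugating supports off a compact set, and shifting along a convergent sequence of clopen sets. Section \ref{sec:ss} is a streamlined form of the argument for \cite[Proposition 3.1]{MR}, which is also treated by Vlamis \cite{V}. Our twisting number is a version of the annular projection of Masur and Minsky \cite{MM}.

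Escaping curves are the \emph{peripheral} curves of Bar-Natan, Qing and Rafi \cite{BQR}. Starting from the classification, they use twists and projection length functions to study CB generated groups of stable surfaces. Theorem \ref{thm:twist} is a statement of the same kind, and we claim no novelty for its idea. Jim\'enez Rolland and Morales \cite{JM} give another criterion for surfaces with a unique maximal end, relying on \cite[Lemma 5.2 and Proposition 3.1]{MR}. Their alternative, that either a fixed neighborhood or the complement of $V$ can be moved into $V$, is the closest precedent for Proposition \ref{prop:dichotomy}. Our contribution is to derive the whole classification from twists, one end at a time.

\subsection*{Outline}
\begin{itemize}[label=$\bullet$, itemsep=0pt]
\item Section \ref{sec:twist} fixes the background and proves Theorem \ref{thm:twist}.
\item Section \ref{sec:ss} shows that the group is CB in case (I).
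\item Section \ref{sec:order} relates escaping regions to the order on ends.
\item Section \ref{sec:class} proves Theorems \ref{thm:main} and \ref{thm:escape}.
\end{itemize}

\section{Proof of Theorem \ref{thm:twist}}\label{sec:twist}

\paragraph{Coarse boundedness.}
Every compact subset of $\Sigma$ lies in the interior of a core. The groups $\calV_S$, for $S$ a core, are open and form a neighborhood basis at the identity. We test boundedness as follows.

\begin{theorem}[Rosendal {\cite[Chapter 2]{Ro}}]\label{thm:rosendal}
A subset $H$ of a Polish group is CB if and only if, for each identity neighborhood $\calV$, we have $H\subset(\calF\calV)^k$ for some finite set $\calF$ and some $k\geq1$.
\end{theorem}

\paragraph{Moving regions.}
For a region $R$, the closure $R^c$ of $\Sigma-R$ is again a region. Each end $x$ has arbitrarily small neighborhoods of zero or infinite genus. These can be taken disjoint from any finite collection of regions that do not have $x$ as an end. By the classification of surfaces \cite{Ri}, applied after capping the boundary, two regions are homeomorphic exactly when they have the same genus and their end sets are copies of each other.

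\begin{lemma}\label{lem:move}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $R,R',Z$ be disjoint regions, with $Z$ allowed to be empty. Any homeomorphism $\phi\colon R\to R'$ extends to a homeomorphism of $\Sigma$ that is the identity on $Z$.
\item Let $R,W$ be regions such that the genus of $R$ is at most that of $W$, and let $B\subset E(W)$ be a copy of $E(R)$. Then $W$ contains a region homeomorphic to $R$ with end set $B$.
\item Let $R,W$ be disjoint regions. If $R$ has zero or infinite genus and $E(W)$ contains a copy of $E(R)$, then some homeomorphism of $\Sigma$ takes $R$ into $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complement of $R\cup R'\cup Z$ is connected. So its closure contains a pair of pants $Y$ that misses $Z$ and has $\partial R$ and $\partial R'$ among its boundary circles. Use $\phi$ on $R$, $\phi^{-1}$ on $R'$, a half twist with these boundary values on $Y$, and the identity elsewhere.

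(b) Take a core so large that $B$ is the union of the end sets of some of its regions, all inside $W$, and all planar if $B\cap E^G=\emptyset$. Join these by bands in $W$ to get a region $R'$ with end set $B$. (If $B$ is empty, take a disk.) If $B$ meets $E^G$, then both $R$ and $R'$ have infinite genus. Otherwise $R$ has finite genus and $R'$ is planar, and we enlarge $R'$ by the required number of handles from $W-R'$. In both cases the result is homeomorphic to $R$.

(c) If $R$ has infinite genus, then $E(W)$ meets $E^G$, so $W$ has infinite genus too. Apply (b) and then (a).
\end{proof}

\paragraph{Twisting numbers.}
A \emph{curve} is a simple closed curve bounding neither a disk nor a once-punctured disk. Fix a complete hyperbolic metric on $\Sigma$ and represent curves by geodesics. Distinct curves $\alpha,\beta$ then meet in exactly $\I(\alpha,\beta)$ points, where $\I$ is the geometric intersection number; see \cite[Chapter 1]{FM}.

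Fix a curve $\gamma$ with Dehn twist $T$, a lift $\tilde\gamma\subset\mathbb{H}^2$, and a generator $t$ of the stabilizer of $\tilde\gamma$ in the deck group. The endpoints of $\tilde\gamma$ cut the circle at infinity into a left and a right arc. Identify each arc with $\R$ so that $t$ acts by adding $1$. A geodesic $a$ crossing $\tilde\gamma$ has a left endpoint $l(a)$ and a right endpoint $r(a)$, and we put
\[
\tw(a)=r(a)-l(a).
\]

\begin{lemma}\label{lem:tw}
Let $a$ and $b$ be lifts of curves $\alpha$ and $\beta$, both crossing $\tilde\gamma$.
\begin{enumerate}[label=(\alph*)]
\item We have $|\tw(a)-\tw(b)|\leq 2\I(\alpha,\beta)+3$.
\item For each $n\geq1$, the curve $T^n(\alpha)$ has a lift $a_n$ crossing $\tilde\gamma$ with $|\tw(a_n)-\tw(a)|\geq n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_-$ and $\gamma_+$ be the first lifts of $\gamma$ that $a$ meets to the left and to the right of $\tilde\gamma$. They cut off open intervals $I_-\ni l(a)$ and $I_+\ni r(a)$ from the two arcs. Since $\gamma$ is simple, $t\gamma_\pm$ does not cross $\gamma_\pm$, so both intervals have length at most $1$.

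(a) The geodesic $t^mb$ crosses $a$ whenever $m$ lies strictly between $l(a)-l(b)$ and $r(a)-r(b)$. There are at least $|\tw(a)-\tw(b)|-1$ such integers $m$, and they give distinct lifts of $\beta$. The open segment of $a$ between $\gamma_-$ and $\gamma_+$ covers each point of $\alpha$ at most twice, so at most $2\I(\alpha,\beta)$ of these lifts cross it. Each of the others crosses $\gamma_-$ or $\gamma_+$, so that $l(b)+m\in I_-$ or $r(b)+m\in I_+$. This happens for at most two values of $m$, which proves (a).

(b) Represent $T$ by a map that preserves $\gamma$ and is supported in a thin annulus around it. Consider the two components of the complement of the lifted annuli that are adjacent to $\tilde\gamma$. Choose the lift $\tilde T$ that is the identity on the left one. On the right one it equals $t^{\epsilon}$, where $\epsilon=\pm1$. Thus $\tilde T^n$ preserves $\gamma_-$ and $\tilde\gamma$, and takes $\gamma_+$ to $t^{\epsilon n}\gamma_+$. The endpoints of $\tilde T^n(a)$ therefore lie in the closures of $I_-$ and $I_++\epsilon n$. The geodesic $a_n$ with these endpoints satisfies $|\tw(a_n)-\tw(a)-\epsilon n|\leq2$.
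\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Suppose that $\langle T\rangle$ is CB but that some compact set $C$ meets every image of $\gamma$. Let $\mu$ be a finite set of curves filling a finite type subsurface that contains $C$. A curve crossing no member of $\mu$ can be isotoped off $C$. So for each $g\in\mcg(\Sigma)$ the curve $g^{-1}(\gamma)$ crosses a member of $\mu$; that is, $\gamma$ crosses a member of $g(\mu)$.

Let $\calV$ be the open subgroup fixing each curve of $\mu$. By Theorem \ref{thm:rosendal}, $\langle T\rangle\subset(\calF\calV)^k$ for some finite $\calF$ and some $k$. Let $N$ be the maximum of $\I(\alpha,f(\beta))$ over $\alpha,\beta\in\mu$ and $f\in\calF$. Given $n\geq1$, write $T^n=f_1v_1\cdots f_kv_k$ with $f_j\in\calF$ and $v_j\in\calV$, and put $g_j=f_1v_1\cdots f_jv_j$, with $g_0=1$. Since $g_j(\mu)=g_{j-1}f_j(\mu)$, a curve of $g_{j-1}(\mu)$ and a curve of $g_j(\mu)$ have intersection number at most $N$.

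For $0\leq j<k$, choose a lift $b_j$ of a curve of $g_j(\mu)$ so that $b_j$ crosses $\tilde\gamma$. Lemma \ref{lem:tw}(b), with $a=b_0$, gives a lift $b_k$ of a curve of $g_k(\mu)=T^n(\mu)$ with $|\tw(b_k)-\tw(b_0)|\geq n-2$. Applying Lemma \ref{lem:tw}(a) to consecutive $b_j$ gives
\[
n-2\leq k(2N+3).
\]
This is false for large $n$.
\end{proof}

\begin{corollary}\label{cor:side}
Let $K$ be a core with $\calV_K$ CB, and let $R$ be a region disjoint from $K$. Then $R$ or $R^c$ escapes.
\end{corollary}

\begin{proof}
Disks and once-punctured disks escape by isotopies, so assume that $\partial R$ is essential. The twist about $\partial R$ lies in $\calV_K$, so $\partial R$ escapes. If $f(\partial R)$ misses a core $S$, then $f(R)$ or $f(R^c)$ misses $S$, because $S$ is connected. Along an exhaustion by cores, one of these alternatives occurs infinitely often.
\end{proof}

\section{Self-similar end spaces}\label{sec:ss}

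\begin{proposition}[Case (I) is CB]\label{prop:ss}
If $\Sigma$ has zero or infinite genus and $E$ is self-similar, then $\mcg(\Sigma)$ is CB.
\end{proposition}

\begin{proof}
Borrowing a term from \cite{APV}, call an end a \emph{star point} if each of its neighborhoods in $E$ contains a copy of $E$. There is a star point $x$. Otherwise compactness would give a finite clopen partition of $E$ with no piece containing a copy of $E$.

Given a core $S$, let $D$ be a region containing $S$ that does not have $x$ as an end, and put $\calV=\calV_D\subset\calV_S$. We claim:
\begin{itemize}
\item[$(*)$] Every neighborhood $W\subset\Sigma$ of a star point contains a region $D'$ homeomorphic to $D$ such that $E(W)-E(D')$ contains a star point.
\end{itemize}
Indeed, $E(W)$ contains a copy of $E$, so $W$ has the same genus as $\Sigma$. Lemma \ref{lem:move}(b) gives a region $D'$ whose end set corresponds to $E(D)$ in this copy. The end corresponding to $x$ is a star point outside $E(D')$.

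Using $(*)$ twice, we find disjoint homeomorphic regions $D_0=D$, $D_1$, $D_2$. By Lemma \ref{lem:move}(a) there are homeomorphisms $f_i$ of $\Sigma$ with $f_i(D)=D_i$. Note that $\calV_{D_i}=f_i\calV f_i^{-1}$.

Now let $g$ be any homeomorphism of $\Sigma$. An end belongs to at most one of the three regions. So there are $a\neq b$ and $c\neq d$ such that $x$ is not an end of $D_a$ or $D_b$, and $g(x)$ is not an end of $D_c$ or $D_d$. The star point $g(x)$ thus has a neighborhood disjoint from $g(D_a)$, $g(D_b)$, $D_c$ and $D_d$. By $(*)$ there is a homeomorphism $e$ from $D$ onto a region in this neighborhood. Lemma \ref{lem:move}(a) gives homeomorphisms $u$ and $w$, equal to the identity on $D_c$ and on $D_a$ respectively, with
\[
uf_d=e\quad\text{and}\quad wf_b=g^{-1}e\qquad\text{on }D.
\]
Then $(uf_d)^{-1}gwf_b$ is the identity on $D$, so
\[
g\in(f_c\calV f_c^{-1})\,(f_d\calV f_b^{-1})\,(f_a\calV f_a^{-1}).
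\]
Hence $\mcg(\Sigma)=(\calF\calV_S)^6$ with $\calF=\{f_0^{\pm1},f_1^{\pm1},f_2^{\pm1}\}$, and Theorem \ref{thm:rosendal} applies.
\end{proof}

\section{Escaping regions and the order on ends}\label{sec:order}

We first recall why maximal ends exist, following \cite[Proposition 4.7]{MR}.

\begin{lemma}\label{lem:max}
If $A\subset E$ is clopen and $x\in A$, then $x\lesseq y$ for some $y\in\calM(A)$.
\end{lemma}

\begin{proof}
For $w\in A$, the set $\{z\in A: w\lesseq z\}$ is closed and nonempty. Along a chain these sets are nested, so by compactness each chain has an upper bound in $A$. Apply Zorn's lemma.
\end{proof}

\begin{definition}
An end $x$ \emph{absorbs} a region $R$ if each neighborhood of $x$ in $\Sigma$ contains $f(R)$ for some homeomorphism $f$ of $\Sigma$.
\end{definition}

The ends absorbing $R$ form a closed set. If $x$ absorbs $R$, then each neighborhood of $x$ in $E$ contains a copy of $E(R)$. In particular $z\lesseq x$ for all $z\in E(R)$.

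\begin{lemma}\label{lem:absorb}
Let $R$ be a region.
\begin{enumerate}[label=(\alph*)]
\item $R$ escapes if and only if some end absorbs it.
\item If $x$ absorbs $R$ and $x\lesseq y$, then $y$ absorbs $R$.
\item If $R$ escapes, then it is absorbed by some end in $\calM(E)$, and by every end in $\calM(E)\cap E(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An absorbed region escapes, since an end has neighborhoods missing any given compact set. If no end absorbs $R$, then $E$ is covered by the end sets of finitely many regions $V_i$, none containing an image of $R$. The complement of the union of their interiors is compact, and so is its union $C$ with the circles $\partial V_i$. A connected set missing $C$ lies in some $V_i$. So every image of $R$ meets $C$.

(b) We may assume $x\neq y$. Let $W$ be a neighborhood of $y$, small enough that $x\notin E(W)$. Since $x\lesseq y$, there is a neighborhood $V$ of $x$, disjoint from $W$ and of zero or infinite genus, such that $E(W)$ contains a copy of $E(V)$. Move $R$ into $V$, and then move $V$ into $W$ by Lemma \ref{lem:move}(c).

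(c) Let $x$ absorb $R$. The first statement follows from (b) and Lemma \ref{lem:max}. If $y\in\calM(E)\cap E(R)$, then $y\lesseq x$. Maximality gives $x\lesseq y$, so $y$ absorbs $R$ by (b).
\end{proof}

\section{Proof of the classification}\label{sec:class}

\begin{proposition}\label{prop:bounded}
If all regions of a core $K$ escape, then $\calV_K$ is CB.
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_n$ be the regions of $K$. Given a core $S$, choose $f_i$ with $f_i(R_i)\cap S=\emptyset$. An element of $\calV_K$ is a product $g_1\cdots g_n$ with $g_i$ supported in $R_i$, and $g_i\in f_i^{-1}\calV_Sf_i$. Apply Theorem \ref{thm:rosendal}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $\mcg(\Sigma)$ is locally CB and some end $x$ has no escaping neighborhood, then (I) holds.
\end{proposition}

\begin{proof}
Some $\calV_K$ is CB, so by Corollary \ref{cor:side} the region $V^c$ escapes for every small neighborhood $V$ of $x$. The set of ends absorbing $V^c$ is closed and nonempty, and it decreases as $V$ shrinks. By compactness, a single end $y$ absorbs $V^c$ for every neighborhood $V$ of $x$.

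We claim that $y=x$. If not, fix disjoint neighborhoods $U$ of $x$ and $W$ of $y$. For each $V$ there is $f$ with $f(V^c)\subset W$. Then $f^{-1}(U)$ misses $V^c$, so it lies in $V$. Thus $x$ absorbs $U$, contrary to the hypothesis.

So $x$ absorbs $V^c$ for every neighborhood $V$ of $x$. If $\Sigma$ had finite positive genus, we could take $V$ planar, and $V^c$ would not embed in $V$. Hence the genus is zero or infinite.

Now fix $V$ and put $B_0=E(V^c)$. No image of $V^c$ has $x$ as an end, since it would be an escaping neighborhood of $x$. We can therefore choose, one after another, disjoint copies $B_1,B_2,\dots$ of $B_0$ in $E(V)-\{x\}$ that converge to $x$. Map each $B_i$ onto $B_{i+1}$ by a homeomorphism respecting $E^G$, and fix all other ends. This shows that $E-B_0=E(V)$ is a copy of $E$. In any finite clopen partition of $E$, the piece containing $x$ contains some $E(V)$, so $E$ is self-similar.
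\end{proof}

\begin{proposition}\label{prop:core}
If every end has an escaping neighborhood, then there is a core $K$ such that
\begin{itemize}
\item[$(\dagger)$] each region of $K$ escapes, has zero or infinite genus, and has one or infinitely many ends.
\end{itemize}
Any core with property $(\dagger)$ satisfies (II).
\end{proposition}

\begin{proof}
Cover $E$ by the end sets of finitely many escaping regions, and take a core $K$ containing their boundaries in its interior. Each region of $K$ lies in one of them, so it escapes. This remains true when $K$ is enlarged. Enlarge $K$ to separate the ends of each region with finitely many ends, and then to contain the genus of each region of finite genus. This gives $(\dagger)$.

Now let $K$ satisfy $(\dagger)$. Its regions are of infinite type or are once-punctured disks. Let $\calA$ consist of their end sets that meet $\calM(E)$, and let $\calP$ consist of the others.

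Take $A\in\calA$ and $y\in A\cap\calM(E)$. By Lemma \ref{lem:absorb}(c), $y$ absorbs $\Sigma_A$. Every neighborhood of $y$ thus contains a copy of $A$, so $A$ is self-similar and $z\lesseq y$ for all $z\in A$. If $z\in\calM(A)$, then also $y\lesseq z$, so $z\in\calM(E)$. Hence $\calM(A)=A\cap\calM(E)$, which gives (1). Since $y$ was arbitrary, every end in $\calM(A)$ absorbs $\Sigma_A$, which is (3).

Finally, for $P\in\calP$, Lemma \ref{lem:absorb}(c) gives a maximal end absorbing $\Sigma_P$. This end lies in some $A\in\calA$, so $A$ contains a copy of $P$. This is (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:escape}]
Suppose that $\mcg(\Sigma)$ is locally CB. By Proposition \ref{prop:dichotomy}, either (I) holds or every end has an escaping neighborhood. The second alternative implies (II), by Proposition \ref{prop:core}.

If (I) holds, then $\mcg(\Sigma)$ is CB by Proposition \ref{prop:ss}. Suppose that (II) holds. For $A\in\calA$, the set $\calM(A)$ is nonempty by Lemma \ref{lem:max}, and (3) says that its points absorb $\Sigma_A$. So $\Sigma_A$ escapes. For $P\in\calP$, condition (2) and Lemma \ref{lem:move}(c) move $\Sigma_P$ into some $\Sigma_A$, so $\Sigma_P$ escapes too. (A once-punctured disk escapes in any case.) By Proposition \ref{prop:bounded}, $\calV_K$ is CB.
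\end{proof}

\subsection{Normalizing the core}\label{sec:normalize}
The following supplement is not needed for the theorems above.

\begin{proposition}
The core in Proposition \ref{prop:core} can be chosen to have genus zero if $\Sigma$ has infinite genus, and the genus of $\Sigma$ otherwise. Its once-punctured disk regions can be taken to account for all isolated planar ends if these are finite in number, and to be absent otherwise.
\end{proposition}

\begin{proof}
If the genus is finite, then $(\dagger)$ forces $K$ to contain it. If there are finitely many isolated planar ends, enlarge $K$ to cut each of them off.

It remains to remove handles and punctured disk regions when $\Sigma$ has infinitely many handles or infinitely many isolated planar ends, respectively. Let $Q$ accordingly be a one-holed torus in the interior of $K$, or a punctured disk region of $K$. Some end is accumulated by handles, respectively by isolated planar ends. This property passes upward under $\lesseq$, so some maximal end $y$ has it. The region $R$ of $K$ containing $y$ is absorbed by $y$. Join $Q$ to $R$ by a band in $K$ to form a region $R'$.

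Given a neighborhood $V$ of $y$, choose a region $Q'$ homeomorphic to $Q$ in the interior of $V$. Then choose $f$ taking $R$ into the interior of $V-Q'$, and join $f(R)$ to $Q'$ by a band in $V$ to form $R''$. The regions $R'$ and $R''$ are homeomorphic. So are their complements, since each is homeomorphic to $R^c$ with one handle removed, respectively one isolated planar end filled in. Hence a homeomorphism of $\Sigma$ takes $R'$ to $R''\subset V$, and $R'$ escapes. The closure of $K-R'$ is thus a core satisfying $(\dagger)$, with one fewer handle or one fewer punctured disk region. Repeat.
\end{proof}

\subsection{Examples}
Theorem \ref{thm:escape} can be applied without reference to the order on ends.

\begin{example}
Let $\Sigma$ have finite positive genus, so that (I) fails. If $E$ is a Cantor set, then any two planar regions with nonempty, proper end sets differ by a homeomorphism of $\Sigma$. These regions therefore escape, and $\mcg(\Sigma)$ is locally CB.

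Suppose instead that $E$ is a convergent sequence with limit $x$. A neighborhood $V$ of $x$ omits finitely many ends, say $m$. Every image of $V$ is a neighborhood of $x$ omitting $m$ ends, so it meets any core that separates $m+1$ ends from $x$. Thus $V$ does not escape, and $\mcg(\Sigma)$ is not locally CB.
\end{example}

\end{document}
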